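\documentclass[notitlepage, 12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MainTheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Pbar}{{\bar{P}}}
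\newcommand{\Hbar}{{\bar{H}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\isom}{\cong}
\newcommand{\normal}{\triangleleft}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{#1:} \emph{#2}\quad}

\begin{document}

\title{On the classification of profinite groups\\
with the embedding property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the superprojective groups of countable rank,
and the perfect Frobenius fields up to elementary equivalence,
by numerical invariants that can be prescribed freely.
We deduce the structure of the groups of countable rank
with the embedding property,
and determine the smallest embedding cover
and all the I-covers of an arbitrary profinite group.
\end{abstract}

\section*{Introduction}

This paper deals with the question
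which profinite groups have the embedding property.

Let $\Img(G)$ be the class of finite quotients of a profinite group $G$.
Recall that $G$ has the \textbf{embedding property} if,
given epimorphisms $\phi \colon G \to A$ and $\alpha \colon B \to A$
with $B \in \Img(G)$,
one can lift $\phi$ to an epimorphism $G \to B$.
If, in addition, $G$ is projective, it is \textbf{superprojective}.
The superprojective groups are
the absolute Galois groups of the Frobenius fields.

A group of countable rank with the embedding property
is determined by $\Img(G)$.
Likewise, the elementary theory of a perfect Frobenius field $F$
is determined by its algebraic part and by $\Img(\Gal(F))$
(\cite{CDM}, \cite{FHJ}).
This leaves the problem of finding the classes of finite groups that occur.
Haran and Lubotzky \cite{HL}
decide whether finitely many conditions on such a class are consistent;
for this they introduce the smallest embedding cover.
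S.~Fried and Haran \cite{FH} study these classes
through closure conditions,
and construct a family of examples (see also \cite{BK}).
The smallest embedding cover is unique,
by Chatzidakis \cite{Ch},
and Haran \cite{H2} has recently given a group-theoretic proof.
His description of this cover is in terms of its class $\calE_f(G)$
of finite quotients, which is not determined there.

To state our answer we need some notation.
Groups are profinite, subgroups are closed,
and homomorphisms are continuous.
\textbf{Countable rank} means rank at most $\aleph_0$.
A \textbf{cover} is an epimorphism, written $\onto$.
A cover $\eps \colon E \onto G$ \textbf{dominates} $\pi \colon H \onto G$
if $\eps = \pi \circ \theta$ for some $\theta \colon E \onto H$;
we then say that $\theta$ is a map \textbf{over} $G$.
The two covers are \textbf{isomorphic}
if $\theta$ can be chosen bijective.

Let $\PP$ be a set of representatives of
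the \textbf{monolithic primitive} groups:
the finite groups $P$ that have a unique minimal normal subgroup $N_P$
and a trivial Frattini subgroup $\Phi(P)$.
Put $\Pbar = P/N_P$ and let $P^{(k)}$ be
the fiber product of $k$ copies of $P \onto \Pbar$.
For a group $G$ define
$m_G \colon \PP \to \{0,1,2,\dots,\aleph_0\}$ by
\[
m_G(P) = \sup\{k \ge 1 \mid P^{(k)} \in \Img(G)\},
\qquad \sup\emptyset = 0.
\]
Call a function $m$ from $\PP$ to the cardinals \textbf{admissible} if
\[
m(P) > 0 \quad\Longrightarrow\quad m_{\Pbar} \le m .
\]
The condition on the right involves only the values of $m$
at groups of order less than $|P|$.
So the admissible functions are listed by induction on $|P|$:
either the earlier values force $m(P) = 0$, or $m(P)$ is arbitrary.

\begin{MainTheorem}
The map $G \mapsto m_G$ is a bijection
from the isomorphism classes of superprojective groups of countable rank
onto the admissible functions $m \le \aleph_0$.
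A finite group $B$ is a quotient of a superprojective group $G$,
of any rank, if and only if $m_B \le m_G$.
\end{MainTheorem}

This is Theorem~\ref{main}.
Denote the group that corresponds to $m$ by $S_m$.
We also obtain the following results.
\begin{itemize}
\item[(a)]
The groups of countable rank with the embedding property are,
without repetition, the quotients $S_m/N$,
where $N \le \Phi(S_m)$ is characteristic in $S_m$
(Theorem~\ref{all groups}).
\item[(b)]
For every profinite group $G$, the class $\calE_f(G)$ consists of
the quotients of those finite subdirect products $D$
of groups in $\Img(G)$ that satisfy $m_D \le m_G$
(Theorem~\ref{smallest}).
This leads to an intrinsic characterization of all I-covers
(Theorem~\ref{I-covers}).
\item[(c)]
Admissible functions with arbitrary cardinal values
classify the homogeneous projective groups of all ranks
(Theorem~\ref{homogeneous}).
\item[(d)]
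We list the complete theories of perfect Frobenius fields
(Theorem~\ref{Frobenius}).
\item[(e)]
If the absolute Galois group of a Hilbertian field
has the embedding property, then it is projective,
so the Main Theorem applies to it as well (Theorem~\ref{Hilbertian}).
\end{itemize}
We do not list the subgroups $N$ in (a);
this would include listing the characteristic subgroups
of free pro-$p$ groups.
In uncountable rank we characterize all superprojective groups
(Proposition~\ref{criterion}),
but classify only the homogeneous ones.

Our tool is the theory of crowns, which originates with
Gasch\"utz \cite{Ga}; see \cite{DeL} for profinite groups.
The groups $P^{(k)}$ are the crown-based powers of
Dalla Volta and Lucchini \cite{DL},
whose reduction theorem for the number of generators
is the second assertion of the Main Theorem
for a free group $G$ of finite rank.
Pagano and Shusterman \cite{PS} compute the multiplicities of the crowns
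of a particular inverse limit of finite perfect groups.
Sections~\ref{preliminaries} and~\ref{multiplicities}
develop the facts about crowns in the relative form that we need;
for finite groups they are essentially known.
The idea of comparing groups by counting solutions of embedding problems
goes back to Melnikov and Chatzidakis
(\cite[Chapter~25]{FJ}, \cite{Ch}),
and our multiplicities are close to those of Haran \cite{H1}.

The point of the proof is that different crowns do not interact.
One can raise the multiplicity of a crown
without changing that of any other (Lemma~\ref{adjoin}),
and a Frattini cover changes no multiplicity at all.
Hence there is a projective cover with prescribed multiplicities,
and it is unique (Section~\ref{prescribed}).
For a projective group the embedding property then says only that
the multiplicity of a crown, truncated at $\aleph_0$,
depends on its type alone.

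\section{Preliminaries}\label{preliminaries}

A cover $\eta \colon H \onto G$ is \textbf{indecomposable}
if $\Ker \eta$ is a minimal normal subgroup of $H$;
such a subgroup is finite.
The cover is \textbf{Frattini} if $\Ker \eta \le \Phi(H)$,
that is, if no proper subgroup of $H$ is mapped onto $G$.

A group $G$ is \textbf{projective} if for every cover $B \onto A$
of finite groups every $G \onto A$ lifts to a homomorphism $G \to B$.
Every group $G$ has a Frattini cover by a projective group,
its \textbf{universal Frattini cover};
this group is of countable rank if $G$ is
(\cite[Proposition~22.6.1 and Corollary~22.5.3]{FJ}).

\begin{Lemma}\label{dichotomy}
Let $\alpha \colon B \onto A$ be indecomposable.
Let $\beta \colon H \onto B$, $\theta \colon H \onto G$,
and $\rho \colon G \onto A$ satisfy
$\alpha \circ \beta = \rho \circ \theta$.
Then $(\beta,\theta) \colon H \to B \times_A G$ is surjective
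if and only if $\beta$ does not factor through $\theta$.
\end{Lemma}

\begin{proof}
The image of $(\beta,\theta)$ is mapped onto $G$.
So $(\beta,\theta)$ is surjective if and only if
$\beta(\Ker \theta) = \Ker \alpha$.
But $\beta(\Ker \theta)$ is a normal subgroup of $B$
contained in $\Ker \alpha$,
hence it is either $1$ or $\Ker \alpha$.
\end{proof}

\begin{Remark}\label{centralizer}
Let $P \in \PP$.
If $N_P$ is non-abelian, the normal subgroup $C_P(N_P)$
does not contain $N_P$, so it is trivial.
If $N_P$ is abelian, choose a maximal subgroup $M$ that does not contain it.
Then $P = N_P M$, and $M \cap C_P(N_P)$ is normal in $P$, hence trivial.
Thus $C_P(N_P) = N_P$ and $P \isom N_P \rtimes \Pbar$ over $\Pbar$.
\end{Remark}

\begin{Lemma}\label{Frattini}
A cover $\eta \colon H \onto G$ is Frattini if and only if
every epimorphism of $H$ onto a group in $\PP$ factors through $\eta$.
\end{Lemma}

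\begin{proof}
If $\psi \colon H \onto P \in \PP$, then $\psi(\Phi(H)) \le \Phi(P) = 1$.
This gives one implication.

Conversely, let $M$ be a maximal open subgroup of $H$
that does not contain $\Ker \eta$.
Let $\Hbar$ be the quotient of $H$ by the core of $M$,
and let $\bar M$ be the image of $M$ in it.
The image of $\Ker \eta$ contains a minimal normal subgroup $N$ of $\Hbar$.
It suffices to map $\Hbar$ onto a group in $\PP$, nontrivially on $N$.

If $N$ is non-abelian, it embeds into $\Hbar/C_{\Hbar}(N)$
as a minimal normal subgroup with trivial centralizer.
It is therefore the only minimal normal subgroup of this quotient.
As it is not nilpotent, the Frattini subgroup of the quotient is trivial.

If $N$ is abelian, then $\Hbar = N \bar M$,
so $\bar M \cap C_{\Hbar}(N)$ is normal in $\Hbar$, hence trivial.
Thus $C_{\Hbar}(N) = N$,
and $N$ is the only minimal normal subgroup of $\Hbar$.
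As $\bar M$ is maximal with trivial core, $\Phi(\Hbar) = 1$.
\end{proof}

\begin{Definition}\label{crown}
A \textbf{crown} of $G$, \textbf{of type} $P \in \PP$,
is a pair $c = (P,\phi)$ with $\phi \colon G \onto \Pbar$.
We identify $(P,\phi)$ with $(P,\bar\sigma \circ \phi)$
if $\bar\sigma \in \Aut(\Pbar)$ is induced by an automorphism of $P$,
and use one fixed representative for each crown.
(Usually the word denotes a certain section of $G$
attached to this pair. We allow that section to be trivial.)

Given a cover $H \onto G$,
we regard the crowns of $G$ as crowns of $H$, by composition.
Distinct crowns of $G$ remain distinct.
For $\psi \colon H \to P$ we write $\bar\psi$
for the induced map $H \to \Pbar$.
\end{Definition}

\begin{Lemma}\label{one crown}
Let $\eta \colon H \onto G$ be indecomposable, with kernel $N$.
Suppose that $\psi \colon H \onto P \in \PP$
does not factor through $\eta$. Then:
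\begin{itemize}
\item[(a)]
$\psi$ maps $N$ isomorphically onto $N_P$,
and $(P,\bar\psi)$ is a crown of $G$.
\item[(b)]
If $N$ is non-abelian, then $\Ker \psi = C_H(N)$.
\item[(c)]
The crown $(P,\bar\psi)$ depends only on $\eta$.
\end{itemize}
\end{Lemma}

\begin{proof}
As $N$ is minimal and $\psi(N) \ne 1$,
$\psi$ maps $N$ isomorphically onto a minimal normal subgroup of $P$.
This gives (a), and also $C_H(N) = \psi^{-1}(C_P(N_P))$.
By Remark~\ref{centralizer} we get (b),
and hence (c) for non-abelian $N$.

Let $N$ be abelian and let $\psi' \colon H \onto P'$ be another such map.
By Remark~\ref{centralizer},
$\Ker \bar\psi = C_H(N) = \Ker \bar\psi'$.
So $\bar\psi' = \bar\sigma \circ \bar\psi$
for an isomorphism $\bar\sigma \colon \Pbar \to \Pbar'$.
The isomorphism $\psi' \circ (\psi|_N)^{-1} \colon N_P \to N_{P'}$
is compatible with $\bar\sigma$.
Together they define an isomorphism
$N_P \rtimes \Pbar \to N_{P'} \rtimes \Pbar'$
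that induces $\bar\sigma$.
Thus $P = P'$ and the two crowns coincide.
\end{proof}

\section{Multiplicities}\label{multiplicities}

Let $c = (P,\phi)$ be a crown of $H$. Put
\[
L_H(c) = \{\psi \colon H \onto P \mid \bar\psi = \phi\}.
\]
For $X \subseteq L_H(c)$ let
\[
K_X = \Ker \phi \cap \bigcap_{\chi \in X} \Ker \chi,
\qquad
\cl(X) = \{\psi \in L_H(c) \mid K_X \le \Ker \psi\}.
\]
For a set $J$ let $P^{(J)}$ be the fiber product
of copies of $P \onto \Pbar$ indexed by $J$;
in particular, $P^{(\emptyset)} = \Pbar$.

\begin{Lemma}\label{pregeometry}
The operator $\cl$ is a closure operator of finite character
with the exchange property, and $\cl(\emptyset) = \emptyset$.
A family $(\psi_j)_{j \in J}$ in $L_H(c)$ is independent
if and only if the induced map $H \to P^{(J)}$ is surjective.
\end{Lemma}

\begin{proof}
Clearly $\cl$ is a closure operator and $\cl(\emptyset) = \emptyset$.
It is of finite character by compactness, since $\Ker \psi$ is open.

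Let $\psi \in \cl(X \cup \{\chi\}) \smallsetminus \cl(X)$.
Then $\psi(K_X)$ is a nontrivial normal subgroup of $P$
contained in $N_P$, so it is $N_P$.
Thus $K_X \cap \Ker \psi$ is of index $|N_P|$ in $K_X$.
It contains $K_X \cap \Ker \chi$, whose index is at most $|N_P|$.
Hence the two subgroups are equal, and $\chi \in \cl(X \cup \{\psi\})$.

By compactness, the last assertion reduces to $J = \{1,\dots,k\}$.
By Lemma~\ref{dichotomy} and induction,
$H \to P^{(k)}$ is surjective if and only if
$\psi_j \notin \cl(\psi_1,\dots,\psi_{j-1})$ for all $j$.
\end{proof}

Thus $L_H(c)$ is a pregeometry.
Bases and dimensions, also over a given subset,
behave as they do in a vector space.

\begin{Definition}\label{multiplicity}
The \textbf{multiplicity} $\mu_H(c)$ is the dimension of $L_H(c)$.

Let $H \onto G$ be a cover.
Let $L_G(c)$ be the set of those $\psi \in L_H(c)$ that factor through it.
This agrees with the previous notation if $c$ is a crown of $G$;
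otherwise $L_G(c) = \emptyset$.
In both cases $L_G(c)$ is closed in $L_H(c)$.
Let $\mu_G(c)$ be its dimension,
and let $\mu_{H/G}(c)$ be the dimension of $L_H(c)$ over $L_G(c)$.
Then
\begin{equation}\label{additive}
\mu_H(c) = \mu_G(c) + \mu_{H/G}(c).
\end{equation}
\end{Definition}

\begin{Remark}\label{trivialities}
(a)
By Lemma~\ref{Frattini},
$H \onto G$ is Frattini if and only if
$L_H(c) = L_G(c)$ for every crown $c$ of $H$.

(b)
If $H$ is the inverse limit of its quotients $H_i$,
then $L_H(c) = \bigcup_i L_{H_i}(c)$.

(c)
By Lemma~\ref{pregeometry},
$m_G(P) = \min\big(\aleph_0, \sup_\phi \mu_G(P,\phi)\big)$,
where $\phi$ runs through the epimorphisms $G \onto \Pbar$.

(d)
If $G$ has the embedding property, then
$\min(\aleph_0, \mu_G(P,\phi)) = m_G(P)$
for every crown $(P,\phi)$ of $G$.
To see this, apply the embedding property
to $\phi$ and $P^{(k)} \onto \Pbar$.

(e)
If $G$ is a quotient of $H$, then $m_G \le m_H$,
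with equality if the cover is Frattini.
In particular, $m_G$ is admissible, for every $G$:
if $m_G(P) > 0$, then $\Pbar$ is a quotient of $G$.
\end{Remark}

The next lemma says that different crowns do not interact.

\begin{Lemma}\label{adjoin}
Let $c_j = (P_j,\phi_j)$, for $j \in J$,
be crowns of $G$, not necessarily distinct. Let
\[
H = \Big\{ (g,(x_j)) \in G \times \prod_{j \in J} P_j \;\Big|\;
x_j N_{P_j} = \phi_j(g) \textnormal{ for all } j \in J \Big\},
\]
with projections $\eta \colon H \onto G$ and $\psi_j \colon H \onto P_j$.
Then for every crown $c$ of $H$
the family $(\psi_j \mid c_j = c)$ is a basis of $L_H(c)$ over $L_G(c)$.
\end{Lemma}

We say that $H$ is obtained from $G$
by \textbf{adjoining} the family $(c_j)_{j \in J}$.

\begin{proof}
By Remark~\ref{trivialities}(b) we may assume that $J$ is finite.
Adjoining the $c_j$ one at a time, we may assume that $J = \{1\}$.
Write $c_1 = (P,\phi)$.
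Then $\eta$ is indecomposable,
and $\psi_1$ does not factor through it.

Let $\psi \in L_H(c) \smallsetminus L_G(c)$.
By Lemma~\ref{one crown}(c), $c = c_1$.
It remains to show that $\psi \in \cl(L_G(c) \cup \{\psi_1\})$.
We may assume that $\psi \notin \cl(\psi_1)$.
Then $N_P$ is abelian, by Lemma~\ref{one crown}(b),
and $(\psi_1,\psi)$ maps $H$ onto
$P^{(2)} = (N_P \times N_P) \rtimes \Pbar$.
The image $D$ of $\Ker \eta$ is a submodule of $N_P \times N_P$
that projects bijectively onto the first factor.
So $D$ is the graph of an endomorphism $f$ of the module $N_P$.
The map
\[
P^{(2)} \onto P, \qquad (n_1,n_2,x) \mapsto (n_2 - f(n_1),x),
\]
is an epimorphism over $\Pbar$ with kernel $D$.
Its composition $\chi$ with $(\psi_1,\psi)$ therefore lies in $L_G(c)$.
As $\Ker \psi_1 \cap \Ker \chi \le \Ker \psi$,
we have $\psi \in \cl(\chi,\psi_1)$.
\end{proof}

\begin{Lemma}\label{surjective}
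Let $\theta \colon H \onto G$ be a cover and $c$ a crown of $G$.
Let $(\psi_j)_{j \in J}$ be a family in $L_H(c)$,
independent over $L_G(c)$,
and let $G_J$ be obtained from $G$
by adjoining copies of $c$ indexed by $J$.
Then $(\theta,(\psi_j)) \colon H \to G_J$ is surjective.
\end{Lemma}

\begin{proof}
We may assume that $J = \{1,\dots,k\}$ and, by induction,
that $H$ is mapped onto $G' = G_{\{1,\dots,k-1\}}$.
By Lemma~\ref{adjoin},
$L_{G'}(c) = \cl(L_G(c) \cup \{\psi_1,\dots,\psi_{k-1}\})$.
So $\psi_k$ does not factor through $G'$.
Now apply Lemma~\ref{dichotomy}.
\end{proof}

\section{Covers with prescribed multiplicities}\label{prescribed}

In this section $m$ is an arbitrary function from $\PP$ to the cardinals.
For cardinals $\kappa,\lambda$ let $\kappa \monus \lambda$
be the least cardinal $\nu$ such that $\lambda + \nu \ge \kappa$.
Thus $\aleph_0 \monus \aleph_0 = 0$,
and $\lambda + (\kappa \monus \lambda) = \max(\kappa,\lambda)$.

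\begin{Definition}\label{bounded}
A cover $H \onto G$ is \textbf{$m$-bounded} if
\[
\mu_{H/G}(c) \le m(P) \monus \mu_G(c)
\]
for every crown $c = (P,\phi)$ of $H$.
It is \textbf{$m$-full} if the opposite inequality holds
for every such $c$;
by \eqref{additive} this means that $\mu_H(c) \ge m(P)$.
It is \textbf{$m$-exact} if it is both $m$-bounded and $m$-full.
\end{Definition}

\begin{Proposition}\label{existence}
Every group $G$ has an $m$-exact cover $S \onto G$ with $S$ projective.
If $G$ is of countable rank and $m \le \aleph_0$,
then $S$ can be chosen of countable rank.
\end{Proposition}

\begin{proof}
We construct covers
$\cdots \onto G_1' \onto G_1 \onto G_0' \onto G_0 = G$.
Suppose that $G_n$ has been constructed.
Call a crown of $G_n$ \emph{new}
if $n = 0$ or if it is not a crown of $G_{n-1}$.
Obtain $G_n'$ from $G_n$ by adjoining $m(P) \monus \mu_G(c)$ copies
of each new crown $c = (P,\phi)$.
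Let $G_{n+1} \onto G_n'$ be the universal Frattini cover.

Put $S = \varprojlim G_n$.
Every epimorphism of $S$ onto a finite group
factors through one of the projective groups $G_n$, $n \ge 1$.
So $S$ is projective.

Let $c = (P,\phi)$ be a crown of $S$.
It is a new crown of $G_n$ for exactly one $n$.
By Lemma~\ref{adjoin} and Remark~\ref{trivialities}(a),
$L_{G_{k+1}}(c) = L_{G_k}(c)$ for every $k \ne n$,
while $L_{G_{n+1}}(c)$ is of dimension $m(P) \monus \mu_G(c)$
over $L_{G_n}(c) = L_G(c)$.
By Remark~\ref{trivialities}(b), $S \onto G$ is $m$-exact.

A group of countable rank has only countably many crowns.
This gives the last assertion.
\end{proof}

We now compare two covers $\pi \colon H \onto G$ and $\eps \colon E \onto G$.
Consider the following condition on the pair $(E,H)$:
\begin{itemize}
\item[$(*)$]
Either $E$ is projective, or $E$ has the embedding property
and the open $K \normal H$ with $H/K \in \Img(E)$
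have trivial intersection.
\end{itemize}
Let $N \normal H$ be contained in $\Ker \pi$.
We say that $G' = H/N$ is \textbf{aligned in $H$}
if for every crown $c$ of $H$
the set $L_{G'}(c)$ is either $L_G(c)$ or $L_H(c)$.
This will let us treat each crown in a single step,
so that an infinite multiplicity in $E$ is not used up too early.

\begin{Lemma}\label{extension}
Let $\pi$ be $m$-bounded, let $\eps$ be $m$-full,
and assume that $(E,H)$ satisfies $(*)$.
Let $G' = H/N$ be aligned in $H$, with $N \ne 1$,
and let $\theta \colon E \onto G'$ be a map over $G$.
Then there is a normal subgroup $N' < N$ of $H$
such that $G'' = H/N'$ is aligned in $H$
and $\theta$ lifts to some $\theta' \colon E \onto G''$.

Suppose, in addition, that $\pi$ and $\eps$ are $m$-exact
and $G'$ is aligned in $E$, via $\theta$.
Then we can achieve that $G''$ is aligned in $E$, via $\theta'$.
\end{Lemma}

\begin{proof}
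Choose an open $K \normal H$ that does not contain $N$;
if $E$ is not projective, choose it with $H/K \in \Img(E)$.
Let $N_1$ be maximal among the normal subgroups of $H$
with $N \cap K \le N_1 < N$.
Then $H_1 = H/N_1 \onto G'$ is indecomposable.
Put $B = H/N_1K$ and $A = H/NK$.
As $N \cap N_1K = N_1(N \cap K) = N_1$,
we have $H_1 = B \times_A G'$.

\step{Case I}{$H_1 \onto G'$ is Frattini.}
The group $B$ is a quotient of $H/K$.
So, by $(*)$, the composition $E \onto G' \onto A$
lifts to a homomorphism $E \to B$.
Together with $\theta$ it defines a lifting $\theta' \colon E \to H_1$,
which is surjective because $H_1 \onto G'$ is Frattini.
Take $G'' = H_1$.
By Remark~\ref{trivialities}(a),
$L_{G''}(c) = L_{G'}(c)$ for every crown $c$ of $H$ or of $E$.
This gives both assertions.

\step{Case II}{$H_1 \onto G'$ is not Frattini.}
By Lemmas~\ref{Frattini} and~\ref{one crown}(a)
there is a crown $c = (P,\phi)$ of $G'$ with $L_{G'}(c) \ne L_H(c)$.
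As $G'$ is aligned in $H$,
\[
L_{G'}(c) = L_G(c).
\]
Via $\theta$, we may regard $c$ also as a crown of $E$.
Let $(\psi_j)_{j \in J}$ be a basis of $L_H(c)$ over $L_G(c)$.
Then $J \ne \emptyset$ and
\begin{equation}\label{count}
|J| \le m(P) \monus \mu_G(c) \le \mu_{E/G}(c).
\end{equation}
So there is a family $(\chi_j)_{j \in J}$ in $L_E(c)$
that is independent over $L_G(c)$.

Let $G''$ be obtained from $G'$ by adjoining copies of $c$ indexed by $J$.
By Lemma~\ref{surjective}, applied to $G'$,
the two families define epimorphisms
$H \onto G''$ and $\theta' \colon E \onto G''$ over $G'$.
The kernel $N'$ of the former is a proper subgroup of $N$.
By Lemma~\ref{adjoin}, $L_{G''}(c) = L_H(c)$,
and $L_{G''}(c') = L_{G'}(c')$ for every crown $c' \ne c$ of $H$ or of $E$.
Hence $G''$ is aligned in $H$.

If $\pi$ and $\eps$ are $m$-exact, equality holds throughout \eqref{count}.
We may then take $(\chi_j)_{j \in J}$ to be a basis over $L_G(c)$,
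so that $L_{G''}(c) = L_E(c)$ via $\theta'$.
This gives the second assertion.
\end{proof}

\begin{Theorem}\label{comparison}
Let $\pi \colon H \onto G$ and $\eps \colon E \onto G$ be covers.
\begin{itemize}
\item[(a)]
If $\pi$ is $m$-bounded, $\eps$ is $m$-full, and $(E,H)$ satisfies $(*)$,
then $\eps$ dominates $\pi$.
\item[(b)]
If $\pi$ and $\eps$ are $m$-exact,
and both $(E,H)$ and $(H,E)$ satisfy $(*)$,
then $\pi$ and $\eps$ are isomorphic.
\end{itemize}
\end{Theorem}

\begin{proof}
(a)
Consider the pairs $(N,\theta)$ such that $H/N$ is aligned in $H$
and $\theta \colon E \onto H/N$ is a map over $G$.
One such pair is $(\Ker \pi,\eps)$.
Write $(N,\theta) \le (N',\theta')$
if $N' \le N$ and $\theta'$ lifts $\theta$.
The inverse limit of a chain is an upper bound for it:
the limit map is surjective by compactness,
and the limit group is aligned by Remark~\ref{trivialities}(b).
By Zorn's lemma there is a maximal pair $(N,\theta)$.
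By Lemma~\ref{extension}, $N = 1$.

(b)
Repeat the argument with those pairs
for which $H/N$ is also aligned in $E$.
We get $\theta \colon E \onto H$ over $G$
such that $E/\Ker \theta$ is aligned in $E$.
Let $\iota \colon H \to E/\Ker \theta$
be the inverse of the isomorphism induced by $\theta$.
Suppose that $\Ker \theta \ne 1$.
By Lemma~\ref{extension}, with $H$ and $E$ interchanged,
$\iota$ lifts to an epimorphism $H \onto E/N'$ with $N' < \Ker \theta$.
This is impossible, because $\iota$ is injective.
\end{proof}

\begin{Notation}\label{hull}
By Proposition~\ref{existence} and Theorem~\ref{comparison}(b),
$G$ has a unique $m$-exact cover by a projective group, up to isomorphism.
We denote it by $S_m(G) \onto G$, and put $S_m = S_m(1)$.
Thus $S_m$ is the unique projective group in which
every crown of type $P$ has multiplicity $m(P)$, for every $P \in \PP$.
\end{Notation}

\section{Superprojective groups}\label{superprojective}

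\begin{Lemma}\label{solvable}
Let $S$ be a projective group such that $\mu_S(P,\phi) \ge m(P)$
for every crown $(P,\phi)$ of $S$.
Let $\alpha \colon B \onto A$ be a cover of finite groups with $m_B \le m$.
Then every $\rho \colon S \onto A$ dominates $\alpha$.
In particular, $B \in \Img(S)$.
\end{Lemma}

\begin{proof}
By assumption, $\rho$ is $m$-full.
For a crown $c$ of $B$, of type $P$, we have
$\mu_A(c) + \mu_{B/A}(c) = \mu_B(c) \le m_B(P) \le m(P)$,
and $\mu_A(c)$ is finite.
So $\alpha$ is $m$-bounded.
Apply Theorem~\ref{comparison}(a).
For the last assertion take $A = 1$.
\end{proof}

\begin{Proposition}\label{criterion}
A projective group $S$ is superprojective if and only if
\[
\min(\aleph_0,\mu_S(P,\phi)) = m_S(P)
\]
for every crown $(P,\phi)$ of $S$.
In this case $\Img(S)$ consists of the finite groups $B$ with $m_B \le m_S$.
\end{Proposition}

\begin{proof}
The condition is necessary by Remark~\ref{trivialities}(d).
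Every $B \in \Img(S)$ satisfies $m_B \le m_S$.
So the remaining assertions follow from Lemma~\ref{solvable} with $m = m_S$.
\end{proof}

\begin{Proposition}\label{realization}
Let $m$ be admissible and let $G$ be a group with $m_G \le m$.
Then $S = S_m(G)$ is superprojective and $m_S = \min(\aleph_0,m)$.
\end{Proposition}

\begin{proof}
Put $m' = \min(\aleph_0,m)$.
Let $c$ be a crown of $S$, of type $P$.
By \eqref{additive}, $\mu_S(c) = \max(\mu_G(c),m(P))$.
By Remark~\ref{trivialities}(c),
$\min(\aleph_0,\mu_G(c)) \le m_G(P) \le m'(P)$.
Hence
\[
\min(\aleph_0,\mu_S(c)) = m'(P).
\]
It follows that $m_S(P) = m'(P)$ whenever $\Pbar \in \Img(S)$.
By Proposition~\ref{criterion}, $S$ is superprojective.

Suppose that $\Pbar \notin \Img(S)$. Then $m_S(P) = 0$.
By Lemma~\ref{solvable}, $m_{\Pbar} \not\le m$.
As $m$ is admissible, also $m(P) = 0$.
\end{proof}

\begin{Theorem}\label{main}
The maps $S \mapsto m_S$ and $m \mapsto S_m$ are mutually inverse bijections
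between the isomorphism classes of superprojective groups of countable rank
and the admissible functions $m \le \aleph_0$.
If $S$ is superprojective, of any rank,
then a finite group $B$ is a quotient of $S$ if and only if $m_B \le m_S$.
\end{Theorem}

\begin{proof}
Let $m \le \aleph_0$ be admissible.
By Propositions~\ref{existence} and~\ref{realization},
$S_m$ is superprojective, of countable rank, and $m_{S_m} = m$.

Let $S$ be superprojective of countable rank.
By Remark~\ref{trivialities}(e), $m_S$ is admissible.
The sets $L_S(c)$ are countable,
so by Proposition~\ref{criterion}
every crown of type $P$ has multiplicity $m_S(P)$.
By Notation~\ref{hull}, $S \isom S_{m_S}$.

The last assertion is contained in Proposition~\ref{criterion}.
\end{proof}

Call a group $S$ \textbf{homogeneous} if, for every finite group $A$,
any two epimorphisms $S \onto A$ differ by an automorphism of $S$.

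\begin{Theorem}\label{homogeneous}
The map $m \mapsto S_m$ is a bijection
from the admissible functions, with arbitrary cardinal values,
onto the isomorphism classes of homogeneous projective groups.
\end{Theorem}

\begin{proof}
Let $A$ be finite.
Then all $\mu_A(c)$ are finite,
so by \eqref{additive} every epimorphism $S_m \onto A$ is $m$-exact.
By Theorem~\ref{comparison}(b) any two of them are isomorphic.
Thus $S_m$ is homogeneous.

An admissible $m$ is determined by $S_m$.
Indeed, if $S_m$ has a crown of type $P$, then $m(P)$ is its multiplicity.
If it has none, then $m(P) = 0$, by Proposition~\ref{realization}.

Conversely, let $S$ be homogeneous and projective.
Its crowns of type $P$ all have the same multiplicity $m(P)$;
put $m(P) = 0$ if there are no such crowns.
Then $S \isom S_m$.
If $m(P) > 0$, then $\Pbar \in \Img(S)$, so $m_{\Pbar} \le m_S \le m$.
Hence $m$ is admissible.
\end{proof}

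The decision procedure of \cite{HL} for the theory of Frobenius fields
rests on an algorithm for the following question.
We can now answer it in closed form.

\begin{Corollary}\label{decision}
Let $A_1,\dots,A_r$ and $B_1,\dots,B_s$ be finite groups, $r \ge 1$.
There is a superprojective group
that has all the $A_i$ and none of the $B_j$ as quotients
if and only if for every $j$ there is $P \in \PP$ with
$m_{B_j}(P) > \max_i m_{A_i}(P)$.
\end{Corollary}

\begin{proof}
The function $m = \max_i m_{A_i}$ is admissible.
By Theorem~\ref{main}, a superprojective group $S$
has all the $A_i$ as quotients if and only if $m \le m_S$,
and then $\Img(S_m) \subseteq \Img(S)$.
So the required group exists if and only if
$m_{B_j} \not\le m$ for every $j$.
\end{proof}

\section{Embedding covers and I-covers}\label{embedding}

We recall the terminology of \cite[Definition~24.4.3]{FJ}.
A cover $E \onto G$ is an \textbf{embedding cover}
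if $E$ has the embedding property.
A cover of $G$ that is dominated by all embedding covers of $G$
is an \textbf{I-cover}.
A cover with both properties is a \textbf{smallest embedding cover}.

For a class $\calC$ of finite groups let $R_\calC(S)$ be
the intersection of the open $K \normal S$ with $S/K \in \calC$.
This is a characteristic subgroup of $S$.

\begin{Lemma}\label{residual}
Let $S$ have the embedding property.
Let $\calD$ be the class of those groups in $\Img(S)$
that are subdirect products of groups in $\calC$.
Then $E = S/R_\calC(S)$ has the embedding property,
and $\Img(E)$ consists of the quotients of the groups in $\calD$.
\end{Lemma}

\begin{proof}
Every epimorphism of $S$ onto a group in $\calD$ factors through $E$.
By compactness, an open subgroup that contains $R_\calC(S)$
contains a finite intersection of subgroups $K$ with $S/K \in \calC$.
This gives the description of $\Img(E)$.

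Let $\phi \colon E \onto A$ and $\alpha \colon B \onto A$,
with $B \in \Img(E)$.
Choose $D \onto B$ with $D \in \calD$.
The composition $S \onto E \onto A$ lifts to an epimorphism $S \onto D$.
It factors through $E$, and $E \onto D \onto B$ lifts $\phi$.
\end{proof}

\begin{Theorem}\label{smallest}
Let $G$ be a profinite group.
Put $m = m_G$, $S = S_m(G)$, and $R = R_{\Img(G)}(S)$. Then:
\begin{itemize}
\item[(a)]
$R \le \Phi(S)$, and $S \onto G$ induces
an $m$-exact cover $\eps \colon S/R \onto G$.
\item[(b)]
$\eps$ is a smallest embedding cover of $G$.
\item[(c)]
The class $\calE_f(G) = \Img(S/R)$ consists of the quotients
of those finite subdirect products $D$ of groups in $\Img(G)$
that satisfy $m_D \le m_G$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Proposition~\ref{realization}, $S$ is superprojective and $m_S = m_G$.
Put $E = S/R$.

(a)
Clearly $R$ is contained in the kernel of $S \onto G$.
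If $P \in \PP$ is a quotient of $S$, then $m_G(P) = m_S(P) \ge 1$,
so $P \in \Img(G)$.
Hence every epimorphism $S \onto P$ factors through $E$.
By Lemma~\ref{Frattini}, $S \onto E$ is Frattini.
By Remark~\ref{trivialities}(a), $\eps$ is $m$-exact.

(b)
By Lemma~\ref{residual}, $E$ has the embedding property.
Let $\eps' \colon E' \onto G$ be any embedding cover.
By Remark~\ref{trivialities}(d),(e),
$\mu_{E'}(P,\phi) \ge m_{E'}(P) \ge m(P)$ for every crown of $E'$.
So $\eps'$ is $m$-full.
The pair $(E',E)$ satisfies $(*)$,
by the definition of $R$ and because $\Img(G) \subseteq \Img(E')$.
By Theorem~\ref{comparison}(a), $\eps'$ dominates $\eps$.

(c)
Combine Lemma~\ref{residual} with Proposition~\ref{criterion}.
\end{proof}

In view of Theorem~\ref{smallest}(c),
the following criterion refers only to the given cover.

\begin{Theorem}\label{I-covers}
A cover $\pi \colon H \onto G$ is an I-cover if and only if
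$\Img(H) \subseteq \calE_f(G)$ and
\[
\mu_{H/G}(c) \le m_G(P) \monus \mu_G(c)
\]
for every crown $c = (P,\phi)$ of $H$.
\end{Theorem}

\begin{proof}
An I-cover is dominated by the $m_G$-exact embedding cover
$\eps$ of Theorem~\ref{smallest}.
Both conditions follow.

Conversely, assume the conditions
and let $\eps' \colon E' \onto G$ be an embedding cover.
As shown in the proof of Theorem~\ref{smallest}(b),
$\eps'$ is $m_G$-full and dominates $\eps$.
Hence $\Img(H) \subseteq \calE_f(G) \subseteq \Img(E')$,
so $(E',H)$ satisfies $(*)$.
By Theorem~\ref{comparison}(a), $\eps'$ dominates $\pi$.
\end{proof}

\begin{Remark}
Thus every smallest embedding cover of $G$ is $m_G$-exact,
and its class of finite quotients is $\calE_f(G)$.
So the uniqueness theorem of \cite{Ch} and \cite{H2}
is a special case of Theorem~\ref{comparison}(b).
\end{Remark}

\begin{Theorem}\label{all groups}
Consider the pairs $(m,N)$ in which $m \le \aleph_0$ is admissible
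and $N$ is a characteristic subgroup of $S_m$ contained in $\Phi(S_m)$.
The map $(m,N) \mapsto S_m/N$ is a bijection from these pairs
onto the isomorphism classes of groups of countable rank
with the embedding property.
\end{Theorem}

\begin{proof}
Let $(m,N)$ be such a pair and put $E = S_m/N$.
Let $B \in \Img(E)$.
Some epimorphism $S_m \onto B$ is trivial on $N$.
As $S_m$ is homogeneous (Theorem~\ref{homogeneous})
and $N$ is characteristic, all of them are.
Hence $N = R_{\Img(E)}(S_m)$.
By Lemma~\ref{residual}, $E$ has the embedding property.
By Remark~\ref{trivialities}(e), $m = m_E$.
So $E$ determines both $m$ and $N$.

Conversely, let $G$ be of countable rank, with the embedding property.
Let $m$, $S$, $R$, $\eps$ be as in Theorem~\ref{smallest}.
The identity of $G$ is an embedding cover, so it dominates $\eps$.
Therefore $\eps$ is an isomorphism, and $G \isom S/R$.
The subgroup $R$ is characteristic in $S$ and contained in $\Phi(S)$.
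Finally, $S$ is superprojective, of countable rank, and $m_S = m$.
By Theorem~\ref{main}, $S \isom S_m$.
\end{proof}

\section{Frobenius fields and Hilbertian fields}\label{fields}

A \textbf{Frobenius field} is a pseudo algebraically closed (PAC) field
whose absolute Galois group has the embedding property.
The \textbf{algebraic part} $F_0$ of a field $F$
is the relative algebraic closure of the prime field in $F$.
We use three known facts:
\begin{itemize}
\item[(F1)]
The absolute Galois group of a PAC field is projective
(Ax; \cite[Theorem~11.6.2]{FJ}).
\item[(F2)]
If $K$ is a perfect field and $\Gal(K)$ is a quotient
of a projective group $S$,
then $K$ has a regular extension $F$, perfect and PAC,
with $\Gal(F) \isom S$
(Lubotzky and van den Dries; \cite[Theorem~23.1.1]{FJ}).
\item[(F3)]
Two perfect Frobenius fields $F,F'$ are elementarily equivalent
if and only if $F_0 \isom F_0'$ and $\Img(\Gal(F)) = \Img(\Gal(F'))$
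(\cite{CDM}, \cite{FHJ}; see \cite[Section~30.6]{FJ}).
\end{itemize}

\begin{Theorem}\label{Frobenius}
The map $F \mapsto (F_0, m_{\Gal(F)})$ is a bijection
from the elementary equivalence classes of perfect Frobenius fields
onto the pairs $(K,m)$, where
$K$ is an algebraic extension of a prime field, taken up to isomorphism,
and $m$ is an admissible function with $m_{\Gal(K)} \le m \le \aleph_0$.
\end{Theorem}

\begin{proof}
Let $F$ be a perfect Frobenius field.
The restriction $\Gal(F) \to \Gal(F_0)$ is surjective,
so $m_{\Gal(F_0)} \le m_{\Gal(F)}$.
By (F1) and Theorem~\ref{main},
$m_{\Gal(F)}$ and $\Img(\Gal(F))$ determine each other.
So, by (F3), the map is well defined and injective.

Given $(K,m)$, apply (F2) to $S = S_m(\Gal(K))$.
By Proposition~\ref{realization},
the resulting field $F$ is a Frobenius field with $m_{\Gal(F)} = m$.
As $F/K$ is regular, $F_0 = K$.
\end{proof}

Fried and V\"olklein \cite{FV} conjecture that
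a projective absolute Galois group of a countable Hilbertian field is free;
in particular, it should have the embedding property.
We do not settle this, but we prove the implication in the other direction.

\begin{Theorem}\label{Hilbertian}
Let $K$ be a Hilbertian field.
If $\Gal(K)$ has the embedding property, then it is superprojective.
\end{Theorem}

\begin{proof}
Put $G = \Gal(K)$.
We have to show that $\operatorname{cd}_p G \le 1$ for every prime $p$.
This always holds for $p = \operatorname{char} K$,
so let $p \ne \operatorname{char} K$
and let $\zeta$ be a primitive $p$-th root of unity.
A Sylow $p$-subgroup of $G$
is an intersection of open subgroups of $\Gal(K(\zeta))$.
So it suffices to show that $H^2(U,\Z/p) = 0$
for every open $U \le \Gal(K(\zeta))$.
By the theorem of Merkurjev and Suslin \cite{MS},
this group is generated by the cup products $a \cup b$
with $a,b \in \Hom(U,\Z/p)$.
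We show that they vanish.

We use Ikeda's theorem (\cite[Proposition~16.4.5]{FJ}):
if $A$ is a finite group and $V$ is a finite $A$-module,
then every epimorphism $G \onto A$
lifts to an epimorphism $G \onto V \rtimes A$.

Let $U_0$ be the core of $U$ in $G$.
Put $A = G/U_0$, $X = G/U$, $W = (\Z/p)^2$, and $V = W^X$,
where $A$ permutes the coordinates.
By Shapiro's lemma, $H^1(G,V) \isom \Hom(U,W)$:
restrict a cocycle to $U$ and take its coordinate at the trivial coset.
Accordingly, we write $x \in H^1(G,V)$
as a pair $(x_1,x_2)$ of characters of $U$.
The restriction of $x$ to $U_0$ is a homomorphism $U_0 \to V$.
Call $x$ \emph{generic} if this homomorphism is surjective.

\step{Part A}{If $x$ is generic, then $x_1 \cup x_2 = 0$.}
Let $D$ be the group of upper unitriangular $3 \times 3$ matrices
over $\Z/p$.
The two entries next to the diagonal define $D \onto W$.
As $D \isom (\Z/p)^2 \rtimes \Z/p$, we have
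\[
D^X \rtimes A \isom
\big((\Z/p)^2\big)^X \rtimes \big((\Z/p)^X \rtimes A\big).
\]
By Ikeda's theorem, applied twice, this group is in $\Img(G)$.
A cocycle that represents $x$ defines an epimorphism $G \onto V \rtimes A$.
By the embedding property it lifts to $G \onto D^X \rtimes A$.
Restricting to $U$ and taking the coordinate at the trivial coset,
we get a homomorphism $U \to D$ that lifts $(x_1,x_2)$.
Its corner entry is a cochain with coboundary $\pm\, x_1 \cup x_2$.

\step{Part B}{Arbitrary $a$ and $b$.}
Choose an open $U_1 \normal G$, contained in $U_0$,
on which the classes $(a,0),(0,b) \in H^1(G,V)$ vanish.
Ikeda's theorem for $V \rtimes G/U_1$ gives $y \in H^1(G,V)$
that maps $U_1$ onto $V$.
Then $y$, $y+(a,0)$, $y+(0,b)$, and $y+(a,b)$ are all generic.
By Part~A,
\[
a \cup b = (y_1+a) \cup (y_2+b) - (y_1+a) \cup y_2
- y_1 \cup (y_2+b) + y_1 \cup y_2 = 0.
\qedhere
\]
\end{proof}

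\section{Examples}\label{examples}

Let $C_n$ be the cyclic group of order $n$.

\begin{Example}
The constant function $m = \aleph_0$ gives the free group $\hat F_\omega$.
The function that is $1$ on the groups of prime order and $0$ elsewhere
gives $\hat\Z$;
for it Theorem~\ref{Frobenius} is
Ax's classification of the pseudofinite fields.
If $m(C_p) = d$ and $m$ vanishes elsewhere,
then $S_m$ is the free pro-$p$ group of rank $d$.
\end{Example}

\begin{Example}
Theorem~\ref{smallest} separates two ways
in which the embedding property can fail.

(a)
Let $G = C_7 \rtimes C_3$ be non-abelian.
Then $m_G(C_3) = m_G(G) = 1$, and $m_G$ vanishes elsewhere.
No automorphism of $G$ inverts the quotient $C_3$.
So $G$ has two crowns of type $G$, of multiplicities $1$ and $0$.
The smallest embedding cover is obtained by adjoining the second one.
It is $(C_7 \times C_7) \rtimes C_3$.

(b)
Let $G$ be dihedral of order $8$.
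Then $m_G(C_2) = 2$, and $m_G$ vanishes elsewhere.
No multiplicity has to be raised,
and $S$ is the free pro-$2$ group of rank $2$.
It has three normal subgroups with quotient $G$,
and their intersection is $R = \Phi(S)^2[S,\Phi(S)]$.
So the smallest embedding cover is a Frattini cover,
by a group of order $32$.
\end{Example}

\begin{Example}
Let $T$ be a finite simple group and $H = G \times T$.
There is only one crown $c$ of type $T$,
so $m_G(T) \monus \mu_G(c) = 0$, whereas $\mu_{H/G}(c) = 1$.
By Theorem~\ref{I-covers}, $H \onto G$ is not an I-cover.
This recovers the last result of \cite{H2}.
\end{Example}

Every proper open subgroup
of a nontrivial normal subgroup of $\hat F_\omega$ is free,
although the normal subgroup itself need not be.
The freedom in the choice of $m$
allows us to move this threshold to any index.

\begin{Proposition}\label{threshold}
For every $n \ge 1$ there is a superprojective group $S$
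such that an open subgroup of $S$ is isomorphic to $\hat F_\omega$
if and only if its index exceeds $n$.
\end{Proposition}

\begin{proof}
Fix a non-abelian finite simple group $T$.
Put $m(P) = 0$ if $N_P \isom T^k$ with $k \le n$,
and $m(P) = \aleph_0$ otherwise.
The group $S = S_m$ of Notation~\ref{hull} is of countable rank,
and it is superprojective by Proposition~\ref{criterion}.
No $P$ with $m(P) = 0$ is a quotient of $S$.
Let $U \le S$ be open, of index $r$.

Suppose that $U \isom \hat F_\omega$. Let $U_0$ be the core of $U$ in $S$.
There are infinitely many $V \normal U$ with $U/V \isom T$,
so we may choose one that does not contain $U_0$.
Then $U_0/(U_0 \cap V) \isom T$,
and $U_0 \cap V$ has $k \le r$ conjugates in $S$.
If $V_0$ is their intersection,
then $U_0/V_0 \isom T^k$ is a minimal normal subgroup of $S/V_0$.
Dividing by its centralizer
we get a quotient $P \in \PP$ of $S$ with $N_P \isom T^k$.
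Hence $r \ge k > n$.

Conversely, let $r > n$.
The group $U$ is projective and of countable rank.
By Iwasawa's theorem (\cite[Section~24.8]{FJ})
it therefore suffices to lift every $\phi \colon U \onto A_0$
to an epimorphism onto a given finite group $N \rtimes A_0$.
Replacing $\Ker \phi$ by its core $K$ in $S$,
we may assume that $A_0 = U/K \le A = S/K$.
Let $B = M \rtimes A$ be the twisted wreath product
(\cite[Section~13.7]{FJ}).
Here $M = N_1 \times \dots \times N_r$
is a product of copies of $N$, permuted transitively by $A$,
and there is an epimorphism $M \rtimes A_0 \onto N \rtimes A_0$ over $A_0$.

We claim that $m_B \le m$.
If not, there is $\psi \colon B \onto P$ with $N_P \isom T^k$ and $k \le n$.
As $P$ is not a quotient of $A$, we have $N_P \le \psi(M)$.
The subgroups $\psi(N_i)$ are normal in $\psi(M)$,
generate it, and commute with each other.
A non-abelian simple subnormal subgroup
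either lies in a given normal subgroup or centralizes it.
So each simple factor of $N_P$ lies in exactly one $\psi(N_i)$.
As $B$ permutes the $N_i$ transitively, $k \ge r > n$, a contradiction.

By Lemma~\ref{solvable}, $S \onto A$ lifts to an epimorphism $S \onto B$.
It maps $U$ onto $M \rtimes A_0$, and hence onto $N \rtimes A_0$,
as required.
\end{proof}

\end{document}
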